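# Laplacian-eigenmap regression without boundary conditions or density smoothness: adaptive rates and the exact minimax constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known minimax results for regression on K graph-Laplacian eigenvectors use a bandwidth at most of order $K^{-1/d}$. They need a regular design density that is bounded below and, for higher smoothness on a domain, zero boundary values. We show that for normalized Laplacians and suitable kernels, including the Gaussian, enlarging the bandwidth by a power of $\log n$ removes all these assumptions. The minimax rate then holds on full Sobolev balls of every real order, for every bounded density with compact support, and on smooth manifolds with boundary. It is attained adaptively with no logarithmic loss. For smooth densities, a data-driven shrinkage of the same eigenvectors attains the exact minimax constant. We also show that the result fails for the unnormalized Laplacian and for the bandwidths used previously.

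## 1. Setting and previous results

We observe $Y_i=f(X_i)+\varepsilon_i$ for $i\le n$. The $X_i\in\mathbb R^d$ are i.i.d. with law $P$, and the $\varepsilon_i$ are independent $N(0,1)$ variables, independent of the design. We identify a function with its vector of values at the design points and use the loss $\|u\|_n^2=n^{-1}\sum_i|u_i|^2$.

Let $\eta:\mathbb R^d\to[0,1]$ be a radial kernel with $\eta(0)=1$, and let $h>0$ and $(p,q,r)\in\mathbb R^3$. Put
$$T_{ij}=\eta\Big(\frac{X_i-X_j}{h}\Big),\quad a_i=\Big(\sum_jT_{ij}\Big)^{q/2-1},\quad W_{ij}=a_iT_{ij}a_j,\quad D=\operatorname{diag}(W\mathbf 1).$$
Up to a positive scalar, the weighted graph Laplacian of [1] is
$$L=D^{\frac{1-p}{q-1}}(D-W)D^{-\frac r{q-1}}\qquad(L=D-W\text{ if }q=1).$$

Let $V_K$ be the span of the eigenvectors for the $K$ smallest eigenvalues, with $V_K=\mathbb R^n$ for $K\ge n$. Let $\Pi_K$ be the orthogonal projection onto $V_K$. The eigenmap estimator is the least-squares fit $\hat f_{h,K}=\Pi_KY$. Writing dist for distance in $\|\cdot\|_n$, we have
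$$\mathbb E\big[\|\hat f_{h,K}-f\|_n^2\mid X\big]=\operatorname{dist}(f,V_K)^2+K/n.\tag{1}$$

The minimax rate over a Sobolev ball of order $s$ and radius $M$ in dimension $m$ is
$$\mathcal R_n(s,M,m)=M^2(M^2n)^{-2s/(2s+m)}.$$
The best previous results that I know of are the following.

* **Green, Balakrishnan and Tibshirani [2]** obtain this rate for the unnormalized Laplacian, integer $s$ and $h\lesssim K^{-1/d}$. The domain is connected and Lipschitz. The density $g$ is Lipschitz, of class $C^{s-1}$, and bounded above and below. For $s\ge2$, $f$ lies in the zero-trace space $H_0^s$. On manifolds their rate is optimal only for $s\le3$.
* **Shi, Balasubramanian and Polonik [1]** give the corresponding Euclidean statement for the weighted family, with the smoothness imposed on $f/g^r$. Their adaptive estimator loses a factor $(\log n)^{2s/(2s+d)}$ and requires $f/g^r$ to be Lipschitz. They leave open the removal of this condition and of the lower bound on $g$. In [3] they treat $0<s<1$.
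* **Rosa and Rousseau [4]** treat Hölder functions of every order on manifolds, using the random-walk Laplacian. They assume a Hölder density and lose logarithmic factors.

Spectral methods applied to a fixed kernel matrix, with no degree normalization, are also known to attain Sobolev rates [5, 6]. The difficulty for Laplacians is that the degrees are random and vary on the shrinking scale $h$.

## 2. New results

Call $\eta$ *admissible* if it is the Gaussian $e^{-|z|^2/2}$ or has compact support, and
$$\eta(z)=\int e^{i\zeta\cdot z}\nu(\zeta)\,d\zeta,\qquad C^{-1}e^{-\kappa|\zeta|^\alpha}\le\nu(\zeta)\le Ce^{-\kappa|\zeta|^\alpha}\tag{2}$$
for some $\kappa>0$ and $\alpha\in(0,2]$.

The Gaussian has $\alpha=2$. There are also smooth, radially nonincreasing examples supported in the unit ball. Take the Gevrey bump $\phi(z)=\exp(-1/(1-4|z|^2))\mathbf 1_{|z|<1/2}$, which satisfies $|\hat\phi(\zeta)|\le Ce^{-c|\zeta|^{1/2}}$. Multiply $\phi*\phi$ by the isotropic $\frac13$-stable density and normalize. Then $\nu$ is a multiple of $\hat\phi^2*e^{-|\cdot|^{1/3}}$, and subadditivity of $|\cdot|^{1/3}$ gives (2) with $\alpha=1/3$.

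**Assumption (N).** We have $q\neq1$ and $p+r=q$. The kernel is admissible, and it is Gaussian if $r\ne0$.

This covers the random-walk Laplacian $(2,2,0)$, the symmetric normalized Laplacian $(\frac32,2,\frac12)$, and the diffusion-map Laplacians $(q,q,0)$ with $q\ne1$. Set
$$\ell_n=(\log n)^{1/\alpha}\ \text{ if }r=0,\qquad \ell_n=(\log n)^{3/2}\ \text{ if }r\neq0.$$
For compact $S\subset\mathbb R^d$ let $v=(2\pi)^{-d}\omega_d|S|$, where $\omega_d$ is the volume of the unit ball. Write $e_\xi(x)=e^{i\xi\cdot x}$. For complex vectors, distances are taken to the complexification of $V_K$.

The basic result is deterministic.

**Theorem 1 (plane waves).** Assume (N). Let $S$ be compact, $v'>v$ and $A>0$. There are $C_1$ and $n_0$ such that, for $n\ge n_0$ and **arbitrary** points $X_1,\dots,X_n\in S$, the conditions
$$C_1\ell_n\le h\Lambda\le\Lambda^{1/3},\qquad K\ge v'\Lambda^d$$
imply
$$\operatorname{dist}(e_\xi,V_K)\le n^{-A}\quad\text{for all }|\xi|\le\Lambda.\tag{3}$$

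Let $\|F\|_{H^s}^2=\int(1+|\xi|^2)^s|\hat F|^2$, with the unitary Fourier transform. We consider two kinds of design.

* **(D)** $P$ has a Lebesgue density $g\le g_{\max}$ that vanishes outside a compact set $S$. We put $m=d$, and $\|f\|_{H^s(S)}$ is the least $H^s$ norm of an extension of $f$. On a Lipschitz domain this gives the usual full Sobolev space.
* **(M)** $S$ is a compact $C^\infty$ submanifold of dimension $1\le m<d$, with or without boundary. $P$ has a density $g\le g_{\max}$ with respect to volume, and $H^s(S)$ is the usual Sobolev space. In this case we take $r=0$.

**Theorem 2 (rates).** Assume (N) and either (D) or (M). Let $s,\gamma_0>0$ be real. There are $C_1,C_2,C,n_0$, depending only on $S,g_{\max},s,\gamma_0,\eta,q,r$, with the following property. Let $n\ge n_0$ and $n^{-1/2+\gamma_0}\le M\le n^{s/m}$, and take
$$\Lambda=(M^2n)^{1/(2s+m)},\qquad K=\lceil C_2\Lambda^m\rceil,\qquad C_1\ell_n\le h\Lambda\le2C_1\ell_n.$$
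Then
$$\sup_{\|f\|_{H^s(S)}\le M}\mathbb E\|\hat f_{h,K}-f\|_n^2\le C\,\mathcal R_n(s,M,m).$$
In case (D), the upper limit on $h\Lambda$ may be raised to $\Lambda^{1/3}$.

For adaptation, let $h$ range over the powers of 2 in $[1/n,1]$ and consider the matrices
$$B=\Pi_{k_0}+\sum_{k_0<k\le K}\big(1-(k/K)^{\beta}\big)(\Pi_k-\Pi_{k-1}),\tag{4}$$
where $1\le k_0\le K\le n$ and $\beta\in\{j/n:1\le j\le n^2\}$. Let $\hat f_{\rm shr}=\hat BY$, where $\hat B$ minimizes Mallows' criterion
$$|Y-BY|^2+2\operatorname{tr}B$$
over this family. Define $\hat f_{\rm sel}$ in the same way using only the projections ($k_0=K$). Neither estimator uses $s$, $M$, $m$, $S$ or $g$.

**Theorem 3 (adaptation without loss).** Under the assumptions of Theorem 2, both $\hat f_{\rm sel}$ and $\hat f_{\rm shr}$ have maximal risk at most $C\,\mathcal R_n(s,M,m)$.

**Theorem 4 (exact constant).** Assume (N) and (D). Suppose that $|\partial S|=0$ and that $g|_S$ is the restriction of a positive $C^\infty$ function on $\mathbb R^d$. Fix $s,M>0$. Put $\beta=s/d$ and $\mathcal F=\{f:\|\sqrt g\,f\|_{H^s(S)}\le M\}$. Then
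$$\sup_{\mathcal F}\mathbb E\|\hat f_{\rm shr}-f\|_n^2\ \sim\ \inf_{\tilde f}\sup_{\mathcal F}\mathbb E\|\tilde f-f\|_n^2\ \sim\ R_n^*,$$
where the infimum is over all estimators and
$$R_n^*=\big((2\beta+1)M^2\big)^{\frac1{2\beta+1}}\Big(\frac{\beta v}{(\beta+1)n}\Big)^{\frac{2\beta}{2\beta+1}}.$$

Here $\mathcal F$ is a ball for an equivalent norm on $H^s(S)$. For uniform design it is an ordinary Sobolev ball.

**Theorem 5 (necessity).** Let $\eta$ be Gaussian, $S=[0,1]^d$, $f(x)=x^{(1)}$ and $s>1$. Let $(h_n,K_n)$ be deterministic, with $h_n\to0$ and $h_n\gtrsim n^{-1/(d+2)}$. Then
$$n^{2s/(2s+d)}\sup_{1/4\le g\le4}\mathbb E\|\hat f_{h_n,K_n}-f\|_n^2\to\infty$$
in each of the following cases:

(a) $L$ is the random-walk Laplacian and $h_n=o\big(n^{-1/(2s+d)}\sqrt{\log n}\big)$;

(b) $L$ is the unnormalized Laplacian $(1,2,0)$.

For $s\ge2$ and fixed $M$, the range $h\gtrsim n^{-1/(d+2)}$ contains all bandwidths allowed in [1, 2]. Within this range, part (a) shows that the bandwidth threshold of Theorem 2 has exactly the right order for the Gaussian random-walk Laplacian.

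**Scope.** Part (b) shows that Theorem 2 cannot extend to every $(p,q,r)$. The removal of the logarithm and of the Lipschitz condition in adaptation does extend to every $(p,q,r)$ and every kernel; see Section 5.

In [1], projection and loss use the weighted norm $n^{-1}\sum w_iu_i^2$, where $w_i$ is a power of the normalized degree. The conditional risk of that version is at most $\max_iw_i$ times (1). Under the assumptions of [1] this factor is bounded with high probability, so Theorem 2 carries over as a bound in probability.

No result of [1–4] is used below. Constants $c,C$ may change from line to line, and $n$ is always large.

## 3. Proof of Theorem 1

We show that the degree normalization is multiplication by an almost band-limited function. We then compare the cost of representing a plane wave with the eigenvalues of $T$. The comparison gains an arbitrarily large power of $n$, which absorbs all irregularity of the design.

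The link between the Hilbert spaces of a kernel and of its degree-normalized version is also used in [7]. Bounding kernel eigenvalues by approximation, independently of the design, is in the spirit of [8].

Put $z_j=X_j/h$, $\theta=r/(q-1)$ and $b_j=D_{jj}^{1-\theta}/a_j$. Since $1\le\sum_jT_{ij}\le n$ and $D_{jj}\ge a_j^2$,
$$n^{-C}\le a_j,\ D_{jj},\ b_j\le n^C.\tag{5}$$

**Lemma 6.** Assume (N). For every $A$ there is $C$, independent of $h$ and of the points, such that some $\psi$ supported in $\{|\zeta|\le C\ell_n\}$ satisfies
$$\|\psi\|_{L^2}\le n^C,\qquad\max_j\Big|b_j-\int\psi(\zeta)e^{i\zeta\cdot z_j}\,d\zeta\Big|\le n^{-A}.$$

*Proof.* Let $t(z)=\sum_k\eta(z-z_k)$ and $y(z)=\sum_ka_k\eta(z-z_k)$. Since $D_{jj}=a_jy(z_j)$, we have $b_j=b(z_j)$, where
$$b=y^{1-\theta}\,t^{-\theta(q/2-1)}.$$

If $r=0$, then $b(z)=\int e^{i\zeta\cdot z}\nu(\zeta)\sum_ka_ke^{-i\zeta\cdot z_k}\,d\zeta$. Truncating at $|\zeta|=R$ costs at most $n^Ce^{-\kappa R^\alpha/2}$. Take $R$ to be a large multiple of $\ell_n$.

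Now let $r\ne0$, so that $\eta$ is Gaussian. Let $z\in U=\bigcup_jB(z_j,3)$, let $\mathbf e$ be a coordinate vector, and let $w=w_1+iw_2$ with $|w|\le\rho:=c/\sqrt{\log n}$. With $z'=z+w_1\mathbf e$,
$$\eta(z+w\mathbf e-z_k)=\exp\big(-\tfrac12|z'-z_k|^2+\tfrac12w_2^2-iw_2(z'-z_k)\cdot\mathbf e\big).$$
Terms with $|z'-z_k|>C'\sqrt{\log n}$ contribute at most $n^{C-C'^2/2}$ to $t$ and to $y$. If $c\le1/C'$, every other term has argument in $[-1,1]$, and one of them has modulus at least $e^{-8}$.

For large $C'$, the real parts of $t$ and $y$ are therefore at least $n^{-C}$, and their moduli are at most $n^C$. Thus $w\mapsto b(z+w\mathbf e)$ is holomorphic and bounded by $n^C$ on $|w|\le\rho$. Cauchy's estimate gives
$$|\partial_{\mathbf e}^kb|\le n^Ck!\,\rho^{-k}\quad\text{on }U,$$
with $C$ independent of $k$.

We now use Ehrenpreis's cutoff construction. Fix a smooth probability density $\phi$ supported in the unit ball. Let $\chi$ be the indicator of $\bigcup_jB(z_j,3/2)$ convolved $J$ times with $J^d\phi(J\cdot)$. Then $\chi(z_j)=1$ and $\operatorname{supp}\chi\subset U$. Placing one derivative on each of $k$ factors gives $|\partial_{\mathbf e}^k\chi|\le(CJ)^k$ for $k\le J$. By Leibniz's rule,
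$$|\partial_{\mathbf e}^J(\chi b)|\le n^C(CJ\sqrt{\log n})^J.$$

Write $\chi b=\int\psi_0(\zeta)e^{i\zeta\cdot z}d\zeta$. Since $|U|\le Cn$, integration by parts gives
$$|\psi_0(\zeta)|\le n^C\min\big\{1,(C''J\sqrt{\log n}/|\zeta|)^J\big\},$$
with constants independent of $J$. For $R=eC''J\sqrt{\log n}$ and $J>d$, the integral of $|\psi_0|$ over $|\zeta|>R$ is at most $n^CR^de^{-J}$. Take $J$ to be a large multiple of $\log n$ and $\psi=\psi_0\mathbf 1_{|\zeta|\le R}$. ∎

By (2), $T$ is positive semidefinite. Let $\tau_1\ge\tau_2\ge\cdots$ be its eigenvalues, with $\tau_k=0$ for $k>n$.

**Lemma 7.** Assume (N). For every $A$ there is $C$ such that, for all points and all $h,K,\xi$,
$$\operatorname{dist}(e_\xi,V_K)\le n^{-A-1}+n^C\,\tau_{K+1}^{1/2}\exp\Big(\frac\kappa2\big(h|\xi|+C\ell_n\big)^\alpha\Big).$$

*Proof.* Let $Z=D^{-1/2}\operatorname{diag}(a)$. Since $p+r=q$,
$$I-L=D^{\theta-1/2}(ZTZ)D^{1/2-\theta}.$$
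Hence $V_K=D^{\theta-1/2}\operatorname{range}(Q)$, where $Q$ is the orthogonal projection onto the top $K$ eigenvectors of $ZTZ$.

Define $\Phi:L^2(\nu)\to\mathbb C^n$ by $(\Phi\varphi)_j=\int e^{i\zeta\cdot z_j}\varphi(\zeta)\nu(\zeta)\,d\zeta$. Then $T=\Phi\Phi^*$, so
$$\|(I-Q)Z\Phi\|^2=\|(I-Q)ZTZ(I-Q)\|\le\|Z\|^2\tau_{K+1}.\tag{6}$$

Take $\psi$ from Lemma 6 and put $\varphi(\zeta)=\psi(\zeta-h\xi)/\nu(\zeta)$. By (2),
$$\|\varphi\|_{L^2(\nu)}^2\le n^C\exp\big(\kappa(h|\xi|+C\ell_n)^\alpha\big).$$
Because $D^{\theta-1/2}Z=\operatorname{diag}(1/b_j)$, the $j$th entry of $D^{\theta-1/2}Z\Phi\varphi$ is
$$e_\xi(X_j)\,b_j^{-1}\int\psi(\zeta)e^{i\zeta\cdot z_j}d\zeta.$$
By (5), this is within $n^{-A-1}$ of $e_\xi(X_j)$ if Lemma 6 is applied with a large enough exponent. Now approximate $e_\xi$ by $D^{\theta-1/2}QZ\Phi\varphi$, which lies in the complexification of $V_K$, and use (5) and (6). ∎

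*Proof of Theorem 1.* Put $\Omega=h\Lambda$. The hypotheses force $\Omega,\Lambda\to\infty$ with $n$, and $h^{-2}\ge\Omega^4$. Fix $\delta>0$ with
$$(2\pi)^{-d}\omega_d(|S|+\delta)(1+\delta)^d(1+3\delta)^d<v'.$$

Since $S$ is compact, it is covered by $N$ cubes of a common side $\rho$ with $N\rho^d\le|S|+\delta$. Assign each point to one cube containing it, and let $T^{(1)},\dots,T^{(N)}$ be the corresponding diagonal blocks of $T$. Positive semidefiniteness and Cauchy–Schwarz give $T\preceq N\bigoplus_lT^{(l)}$.

Let $\rho'=(1+\delta)\rho$. Poisson summation gives
$$\sum_{k\in\mathbb Z^d}\eta\Big(\frac{u+\rho'k}h\Big)=\sum_{\xi\in(2\pi/\rho')\mathbb Z^d}\Big(\frac{2\pi h}{\rho'}\Big)^d\nu(h\xi)e^{i\xi\cdot u}.$$
Take $u=X_i-X_j$ for two points of the same cube, so that $|u+\rho'k|_\infty\ge\delta\rho|k|_\infty$. On the left, the terms with $k\neq0$ vanish for a compactly supported kernel. For the Gaussian they total at most $Ce^{-c/h^2}\le Ce^{-c\Omega^4}$.

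On the right, for $|\xi|>(1+3\delta)\Lambda$,
$$\nu(h\xi)\le Ce^{-\kappa((1+2\delta)\Omega)^\alpha}e^{-c|h\xi|^\alpha}.$$
The Riemann sums of the last factor are bounded. Hence each block differs entrywise by at most $Ce^{-\kappa((1+2\delta)\Omega)^\alpha}$ from a matrix whose rank is at most the number of lattice points with $|\xi|\le(1+3\delta)\Lambda$.

By the choice of $\delta$, these ranks sum to at most $v'\Lambda^d\le K$ for large $\Lambda$. Therefore
$$\tau_{K+1}\le Cn\,e^{-\kappa((1+2\delta)\Omega)^\alpha}.$$
For large $C_1$, the term $C\ell_n$ in Lemma 7 is at most $\delta\Omega$. So for $|\xi|\le\Lambda$,
$$\operatorname{dist}(e_\xi,V_K)\le n^{-A-1}+n^C\exp\Big(-\frac\kappa2\big[(1+2\delta)^\alpha-(1+\delta)^\alpha\big]\Omega^\alpha\Big).$$
Since $\Omega^\alpha\ge C_1^\alpha\log n$, this is at most $n^{-A}$ for large $C_1$. ∎

## 4. Proof of Theorem 2

Here $n^{\gamma_1}\le\Lambda\le n$, where $\gamma_1=2\gamma_0/(2s+m)$. Take $A=d+s+2$. If (3) holds and $F\in L^2(\mathbb R^d)$ has spectrum in $\{|\xi|\le\Lambda\}$, Fourier inversion and Cauchy–Schwarz give
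$$\operatorname{dist}(F,V_K)\le Cn^{-A}\Lambda^{d/2}\|F\|_{L^2}\le Cn^{-s-2}\|F\|_{L^2}.\tag{7}$$
Write $F_{\le\Lambda}$ and $F_{>\Lambda}$ for the parts of $F$ with frequencies at most $\Lambda$ and above $\Lambda$.

**Case (D).** Take any $C_2>v$, so that Theorem 1 applies. Extend $f$ to $F$ with $\|F\|_{H^s}\le M$. Then
$$\mathbb E\|F_{>\Lambda}\|_n^2\le g_{\max}\|F_{>\Lambda}\|_{L^2}^2\le g_{\max}M^2\Lambda^{-2s}.$$
Applying (7) to $F_{\le\Lambda}$ gives $\mathbb E\operatorname{dist}(f,V_K)^2\le CM^2\Lambda^{-2s}$. The result follows from (1), since $M^2\Lambda^{-2s}=\Lambda^m/n=\mathcal R_n$.

**Case (M).** We first prove (3) with $K=\lceil C_2\Lambda^m\rceil$. Put $\Omega=h\Lambda$ and $A'=\kappa(6C_1)^\alpha$. Since $r=0$, we have $n^{-A'}\le e^{-\kappa(3\Omega)^\alpha}$.

Cover $S$ by finitely many smooth parametrizations $\Psi:[0,1]^m\to\mathbb R^d$. Let $k=\lceil(A'+1)\log n\rceil$, and cut each parameter cube into cells of side comparable to $k/\Lambda$. Assign to each design point one cell and one preimage in it.

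On a cell with centre $u_0$, let $\Psi_J$ be the Taylor polynomial of $\Psi$ of a fixed degree $J>A'/\gamma_1$. For $|\xi|\le4\Lambda$ and some $C_3\ge1$,
$$|\xi\cdot(\Psi-\Psi_J)|\le C\Lambda(k/\Lambda)^{J+1}=o(n^{-A'}),\qquad|\xi\cdot(\Psi_J-\Psi(u_0))|\le C_3k.$$
The first $N=\lceil e^2C_3k\rceil$ terms of the series for $e^{it}$ have error at most $(eC_3k/N)^N\le e^{-k}$ on $|t|\le C_3k$. So on each cell, $e_\xi\circ\Psi$ is within $n^{-A'}$ of a polynomial of degree at most $JN$ in $m$ variables.

The resulting piecewise polynomial vectors form a space $\mathcal U\subset\mathbb C^n$ of dimension at most
$$C(\Lambda/k)^m(JN+1)^m\le C_2\Lambda^m.$$
This defines $C_2$. For a Euclidean unit vector $u\perp\mathcal U$,
$$u^*Tu=\int|u^*e_{\zeta/h}|^2\nu(\zeta)\,d\zeta\le n^{1-2A'}+n\int_{|\zeta|>4\Omega}\nu\le Cn\,e^{-\kappa(3\Omega)^\alpha}.$$
By the min–max principle this bounds $\tau_{K+1}$. For large $C_1$, Lemma 7 gives
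$$\operatorname{dist}(e_\xi,V_K)\le n^{-A-1}+n^Ce^{-\kappa(3^\alpha-2^\alpha)\Omega^\alpha/2}\le n^{-A}\qquad(|\xi|\le\Lambda).$$

It remains to bound the high frequencies. The trace theorem says that restriction from $H^{s+(d-m)/2}(\mathbb R^d)$ to $H^s(S)$ is bounded and onto for $s>0$ ([9], applied in local coordinates). So $f$ has an extension $F$ of norm at most $CM$.

Suppose $G\in L^2$ has spectrum in $\{|\xi|\le R\}$. Then $G=G*\phi_R$, where $\phi_R=R^d\phi(R\cdot)$ for a fixed Schwartz function $\phi$. Hence $|G|^2\le C|G|^2*|\phi_R|$. Since $P(B(x,\rho))\le C\rho^m$, we have $\int|\phi_R(x-y)|\,dP(x)\le CR^{d-m}$, and so
$$\|G\|_{L^2(P)}^2\le CR^{d-m}\|G\|_{L^2}^2.$$
Applying this to the dyadic frequency pieces of $F_{>\Lambda}$ gives
$$\|F_{>\Lambda}\|_{L^2(P)}\le CM\sum_{j\ge0}(2^j\Lambda)^{-s}\le CM\Lambda^{-s}.$$
Conclude as in case (D). ∎

## 5. Proof of Theorem 3

We use a standard type of oracle inequality for Mallows' criterion (compare [10]), and include its proof.

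**Lemma 8.** Let $\mathcal B$ be a design-dependent family of $N\ge2$ symmetric matrices with $0\preceq B\preceq I$. Let $\hat B$ minimize Mallows' criterion over $\mathcal B$. For $\delta\in(0,1)$ and $x>0$, with conditional probability at least $1-e^{-x}$,
$$\|\hat BY-f\|_n^2\le(1+\delta)\min_{B\in\mathcal B}\mathbb E\big[\|BY-f\|_n^2\mid X\big]+\frac{C(\log N+x)}{\delta n}.$$

*Proof.* Condition on $X$. Put $u=(I-B)f$ and $R(B)=|u|^2+\operatorname{tr}B^2$, which is $n$ times the conditional risk. Then
$$|BY-f|^2=R(B)-2\langle\varepsilon,Bu\rangle+(\varepsilon^\top B^2\varepsilon-\operatorname{tr}B^2),$$
$$|Y-BY|^2+2\operatorname{tr}B-|\varepsilon|^2=|BY-f|^2+2\langle\varepsilon,u\rangle-2(\varepsilon^\top B\varepsilon-\operatorname{tr}B).$$

For $0\preceq Q\preceq I$, the Laurent–Massart inequality [11] gives
$$|\varepsilon^\top Q\varepsilon-\operatorname{tr}Q|\le2\sqrt{y\operatorname{tr}Q^2}+2y$$
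with probability at least $1-2e^{-y}$. Each of the two inner products is at most $\sqrt{2y}\,|u|$ in absolute value with the same probability.

Take $y=x+\log(8N)$ and a union bound. Then for every $B$, both left-hand sides lie within $\frac\delta{10}R(B)+Cy/\delta$ of $R(B)$. Since $\hat B$ minimizes the second of them, the claim follows. ∎

Integrating in $x$ gives the same inequality in expectation, with remainder $C\log N/(\delta n)$. The family (4) has at most $n^5$ members. It contains a projection whose parameters satisfy the conditions of Theorem 2. Since $\log n=o(\Lambda^m)$, Theorem 3 follows. ∎

Lemma 8 does not use (N). Also, $\operatorname{dist}(f,V_K)$ is at most the error of any estimator with values in $V_K$. Thus, for every kernel and every $(p,q,r)$, any error bound valid for some $(h,K)$ in the grid is inherited by $\hat f_{\rm sel}$, up to a constant factor and an additive $O((K+\log n)/n)$. No Lipschitz condition on $f$ is needed.

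## 6. Proof of Theorem 4

The filter and the prior below are Pinsker's [12]. Define $K_*$ by
$$K_*^{2\beta+1}=\frac{(\beta+1)(2\beta+1)}\beta M^2v^{2\beta}n.$$
Direct calculation gives
$$R_n^*=\frac\beta{\beta+1}\frac{K_*}n=M^2\Big(\frac v{K_*}\Big)^{2\beta}+\frac{K_*}n\int_0^1(1-t^\beta)^2\,dt.\tag{8}$$

### Upper bound

Fix $\delta\in(0,1)$ and $v'>v$. Let $K=\lceil K_*\rceil$ and $k_0=\lceil\delta K\rceil$, and take a dyadic $h\asymp K^{-5/(6d)}$. For $k_0\le k\le K$ put $\Lambda_k=(k/v')^{1/d}$ and $\Delta_k=\operatorname{dist}(f,V_k)^2$.

Write $f=\varphi u$ on $S$, where $\|u\|_{H^s}\le M$ and $\varphi\in C_c^\infty$ is a fixed extension of $g^{-1/2}$. With $R=\sqrt{\Lambda_k}$,
$$f=\varphi\,u_{>\Lambda_k}+\varphi_{>R}\,u_{\le\Lambda_k}+\varphi_{\le R}\,u_{\le\Lambda_k}.$$

* The first term has $L^2(P)$ norm at most $\|u_{>\Lambda_k}\|_{L^2}$, because $g\varphi^2=1$ on $S$.
* The second has $L^2(P)$ norm $O(n^{-2})$, because $\hat\varphi$ decays faster than any power.
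* The third has bounded $L^2$ norm and spectrum in $\{|\xi|\le\Lambda_k+R\}$. Theorem 1 applies at this frequency with the constant $(v+v')/2$. By (7), this term is within $O(n^{-2})$ of $V_k$.

Thus, uniformly in $f\in\mathcal F$ and $k_0\le k\le K$,
$$\mathbb E\Delta_k\le\int_{|\xi|>\Lambda_k}|\hat u|^2+O(n^{-2}).\tag{9}$$

Take the matrix $B$ in (4) with a grid exponent in $[\beta,\beta+1/n]$. Put $c_k=0$ for $k\le k_0$ and $c_k=\min(1,k/K)^{2\beta}$ for $k>k_0$. Summation by parts gives
$$\|(I-B)f\|_n^2\le\sum_{k>k_0}c_k\|(\Pi_k-\Pi_{k-1})f\|_n^2=\sum_{k=k_0}^{K-1}(c_{k+1}-c_k)\Delta_k.$$
For fixed $\xi$, the increments with $\Lambda_k<|\xi|$ telescope to at most $(1+1/k_0)^{2\beta}(v'|\xi|^d/K)^{2\beta}$. By (9),
$$\mathbb E\|(I-B)f\|_n^2\le(1+o(1))M^2(v'/K)^{2\beta}.$$
The variance satisfies
$$\frac{\operatorname{tr}B^2}n\le\frac Kn\Big(\delta+\int_0^1(1-t^\beta)^2dt+o(1)\Big).$$

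Apply Lemma 8, whose remainder is $o(R_n^*)$. Let $n\to\infty$, and then let $\delta\downarrow0$ and $v'\downarrow v$. By (8), the maximal risk of $\hat f_{\rm shr}$ is at most $(1+o(1))R_n^*$.

### Lower bound

Fix a small $\delta>0$. Since $|\partial S|=0$, the set $S$ contains finitely many cubes $Q$ with disjoint interiors and total volume at least $(1-\delta)|S|$. On each choose $\chi_Q\in C_c^\infty(\operatorname{int}Q)$ with $0\le\chi_Q\le1$ and $\int_Q(1-\chi_Q^2)\le\delta^{1+\beta}|Q|$.

List the real trigonometric orthonormal bases of all the cubes together, in order of increasing frequency $|\xi_j|$. Lattice-point counting gives $|\xi_j|\sim(j/v_-)^{1/d}$ for some $v_-\ge(1-\delta)v$. Let $\phi_j$ be the $j$th basis function multiplied by its cutoff. Then
$$\|\phi_j\|_{H^s}\le(1+o(1))|\xi_j|^s,\qquad\Big\|\sum_{j\le K}x_j\phi_j\Big\|_{H^s}\le CK^\beta|x|.\tag{10}$$
The first bound follows by dominated convergence, since $\|\phi_j\|_{L^2}\le1$ and $\hat\phi_j$ is a combination of the translates by $\pm\xi_j$ of a Schwartz function. The second follows from Leibniz's rule and Parseval for integer $s$, and by interpolation in general.

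Let $K=\lfloor(1-\delta)K_*\rfloor$. Use the prior $f=g^{-1/2}u$, where
$$u=n^{-1/2}\sum_{\delta K<j\le K}\sigma_jZ_j\phi_j,\qquad\sigma_j^2=(K/j)^\beta-1,$$
and the $Z_j$ are independent standard normal variables. By (10),
$$\mathbb E\|u\|_{H^s}^2\le(1+o(1))\frac{K^{2\beta+1}}{nv_-^{2\beta}}\int_0^1(t^\beta-t^{2\beta})\,dt\le(1-\delta+o(1))M^2.$$

As a function of $Z$, the norm $\|u\|_{H^s}$ is Lipschitz with constant $O(K^\beta/\sqrt n)=O(K^{-1/2})$. Also $\|f\|_\infty\le C|Z|$. By Gaussian concentration, the event $\{f\in\mathcal F,\ \|f\|_\infty\le n\}$ fails with probability at most $Ce^{-cK}$.

On this event, clipping an estimator to $[-n,n]$ does not increase its loss. The complement contributes $o(1/n)$ to the Bayes risk of a clipped estimator. So the minimax risk is at least the Bayes risk minus $o(1/n)$.

Let $\Sigma=\operatorname{diag}(\sigma_j)$, and let $G$ be the Gram matrix in $\|\cdot\|_n$ of the functions $g^{-1/2}\phi_j$ for $\delta K<j\le K$. Given the design, the model is Gaussian and the Bayes risk is
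$$n^{-1}\operatorname{tr}\big[I-(I+\Sigma G\Sigma)^{-1}\big].$$

The matrix $\mathbb EG$ is the Lebesgue Gram matrix of the $\phi_j$. Hence $\mathbb EG\preceq I$ and $\operatorname{tr}(I-\mathbb EG)\le2\delta^{1+\beta}K$. Each entry of $G$ has variance $O(1/n)$. In trace norm, therefore,
$$\mathbb E\|G-I\|_1\le2\delta^{1+\beta}K+CK\sqrt{K/n}.$$
By the resolvent identity and $\|\Sigma\|^2\le\delta^{-\beta}$, replacing $G$ by $I$ changes the expected trace by at most $(2\delta+o(1))K$. For $G=I$ the trace equals
$$\sum_{\delta K<j\le K}\big(1-(j/K)^\beta\big)\ge K\Big(\frac\beta{\beta+1}-\delta-o(1)\Big).$$
Let $n\to\infty$ and then $\delta\downarrow0$, and use (8). ∎

## 7. Proof of Theorem 5

Suppose the normalized risk stays bounded along a subsequence. By (1), $K=O(n^{d/(2s+d)})$ along it. We construct densities for which
$$\operatorname{dist}(f,V_K)\ge h\,n^{-o(1)}\tag{11}$$
with probability tending to one. This is a contradiction, because $h^2\gtrsim n^{-2/(d+2)}$ and $s>1$.

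**The density.** Let $\Xi=2\pi\{1,\dots,J\}^d$ with $J=\lceil(16K)^{1/d}\rceil$. In case (a), put $\mu=\min_{\xi\in\Xi}e^{-h^2|\xi|^2/2}$. This is $n^{-o(1)}$ because $h^2K^{2/d}=o(\log n)$. In case (b), put $\mu=1$.

Set $\gamma=\mu/\log(1/h)$, and define $\omega>0$ by $e^{-h^2\omega^2/2}=\gamma$. In both cases
$$\gamma=n^{-o(1)},\qquad\gamma/\mu\to0,\qquad\sqrt h=o(\gamma^2),\qquad h\omega\to\infty.$$
Let
$$g(x)=\begin{cases}c_0,&x^{(1)}<\frac12,\\ c_0(3+\cos\omega x^{(1)}),&x^{(1)}\ge\frac12,\end{cases}\qquad\psi(x)=\mathbf 1_{x^{(1)}\ge1/2}\sin\omega x^{(1)},$$
where $c_0\in[\frac25,\frac23]$ normalizes $g$.

Here $q=2$, so $W=T$. Rescale $T$ so that $T_{ij}=k_h(X_i-X_j)/n$, where $k_h$ is the $N(0,h^2I)$ density. Since $nh^d\gtrsim n^{2/(d+2)}$, Bernstein's inequality gives $\max_i|D_{ii}-k_h*g(X_i)|=o_P(1)$. So with probability tending to one:

* $c\le D_{ii}\le5$ for all $i$, and $\|\psi\|_n\ge c$;
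* at least $K$ points lie in $[\frac18,\frac38]^d$, and $D_{ii}\le2c_0$ at all of them.

**Elementary estimates.** Let $|\phi|\le4$. Conditioning on $X_i$ shows that $(T\phi)_i$ differs from $k_h*(\phi g)(X_i)$ with mean square error $O(1/(nh^d))=O(h)$. The same holds for $h^{-1}((D-T)f)_i$ and $-h\,\partial_1(k_h*g)(X_i)$.

In these convolutions, replace $g$ and $\phi$ by their formulas on the half-cube containing $X_i$, extended to $\mathbb R^d$. The change is at most $Ce^{-\rho^2/(4h^2)}$, where $\rho$ is the distance from $X_i$ to the boundary of that half-cube. This also has mean square $O(h)$.

Convolution with $k_h$ multiplies frequency $\omega$ by $\gamma$ and frequency $2\omega$ by $\gamma^4$. Hence, with errors measured in $\|\cdot\|_n$,
$$T\psi=O_P(\gamma),\qquad D\psi=3c_0\psi+O_P(\gamma),\qquad(D-T)f=c_0h^2\omega\gamma\,(\psi+O_P(\gamma)).\tag{12}$$
In the same way, uniformly in $\xi$,
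$$\mathbb E\big\|T(e_\xi/g)-e^{-h^2|\xi|^2/2}e_\xi\big\|_n^2\le Ch.\tag{13}$$

**Reduction.** We have $L=I-D^{-1}T$ in case (a) and $L=D-T$ in case (b). By (12),
$$Lf=c_1h^2\omega\gamma(\psi+o_P(1)),$$
with $c_1=\frac13$ in case (a) and $c_1=c_0$ in case (b).

Let $\Pi$ be the spectral projection of $L$ onto $V_K$. It is $D$-orthogonal in case (a) and orthogonal in case (b). The operator $(I-\Pi)L$ has bounded norm and vanishes on $V_K$, so
$$\operatorname{dist}(f,V_K)\ge c\|(I-\Pi)Lf\|_n.$$
Thus (11) follows once we show that $\|\Pi\psi\|_n=o_P(1)$.

**Case (b).** Since $L\preceq D$, testing on vectors supported in $[\frac18,\frac38]^d$ shows that the $K$ smallest eigenvalues of $L$ are at most $2c_0$. By (12),
$$c_0\|\Pi\psi\|_n\le\|(L-3c_0)\psi\|_n=O_P(\gamma).$$

**Case (a).** Let $N=|\Xi|\ge16K$, and let $G$ be the empirical Gram matrix of $(e_\xi)_{\xi\in\Xi}$. Then $\mathbb EG\preceq4I$ and $\mathbb E\|G-\mathbb EG\|_F^2\le N^2/n$.

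Let $Q$ project orthogonally onto the top $K-1$ eigenvectors of $T$. The sum $\sum_\xi\|Qe_\xi\|_n^2$ is at most the sum of the $K$ largest eigenvalues of $G$. That sum is at most
$$4K+\sqrt K\|G-\mathbb EG\|_F\le N/2$$
with probability tending to one. So the average of $\|(I-Q)e_\xi\|_n^2$ over $\Xi$ is at least $1/2$.

On the other hand, $\|(I-Q)T(e_\xi/g)\|_n\le4\tau_K$. By (13),
$$\mu/\sqrt2\le4\tau_K+O_P(\sqrt h),$$
so $\tau_K\ge\mu/8$ with probability tending to one. The eigenvalues of $D^{-1}T$ on $V_K$ are then at least $\tau_K/5\ge\mu/40$. Consequently
$$\|\Pi\psi\|_n\le C\mu^{-1}\|T\psi\|_n=O_P(\gamma/\mu)=o_P(1).\qquad∎$$
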